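\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\title{Critical linear hypergraphs with $\tau^2-\tau^{5/4+o(1)}$ edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$\tau$-critical hypergraph, linear hypergraph, set pair system, projective plane, Nikodym set}

\begin{abstract}
Let $f(\tau)$ be the largest number of edges in a $\tau$-critical linear hypergraph with transversal number $\tau$. F\"uredi showed that $f(\tau)=(1-o(1))\tau^2$. The standard construction from an affine plane falls short of $\tau^2$ by a term of order at least $\tau^{3/2}$. We prove that $f(\tau)\geq\tau^2-\tau^{5/4+\varepsilon}$ for every $\varepsilon>0$ and almost all $\tau$, and that $f(\tau)\geq \tau^2-O(\tau^{5/4})$ for infinitely many $\tau$. We also show that the exponent $5/4$ is optimal among hypergraphs whose transversals come from pencils in a projective plane.
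\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a finite hypergraph. Its {\em transversal number} $\tau(H)$ is the least size of a set of vertices meeting every edge. The hypergraph is {\em $\tau$-critical} if deleting any edge lowers $\tau(H)$, and it is {\em linear} if any two edges share at most one vertex. Denote by $f(\tau)$ the largest number of edges in a $\tau$-critical linear hypergraph with $\tau(H)=\tau$. Adding an isolated edge shows that $f$ is increasing.

We will work in the dual language. A {\em configuration} is a finite set $X$ of points together with a family of subsets, called {\em members}, any two of which share at most one point. The points stand for the edges of $H$. Each vertex of $H$ gives the member formed by the edges that contain it. Then $\tau$ is the least number of members covering $X$. The configuration is {\em critical} if $X\setminus\{x\}$ can be covered by $\tau-1$ members for every $x\in X$.

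\begin{rem}\label{basic}
Let $Y\subseteq X$. Suppose that for every $x\in Y$ the set $Y\setminus\{x\}$ is covered by at most $n$ members, none of which contains $x$. Then $|Y|\leq n^2+n+1$ (compare \cite[Section 3]{FGK}). Indeed, if a member $K$ contains $x\in Y$, the other points of $K\cap Y$ lie in distinct members of the cover for $x$. So every member has at most $n+1$ points in $Y$, and $|Y|-1\leq n(n+1)$. In particular,
$$f(\tau)\leq\tau^2-\tau+1.$$
\end{rem}

A $\tau$-critical graph has at most $\binom{\tau+1}{2}$ edges \cite{EHM}. The corresponding question for linear hypergraphs was raised by Roudneff and by Aharoni and Ziv (see \cite{Su,Fu}). Sudakov \cite{Su} improved the linear term in the upper bound above. F\"uredi \cite{Fu} then used affine geometries to prove that $f(\tau)=(1-o(1))\tau^2$. What is left is to find the size of the deficiency $\tau^2-f(\tau)$.

The affine plane construction, in the form given by F\"uredi, Gy\'arf\'as and Kir\'aly for set pair systems \cite[Extension I]{FGK}, can be described as follows. One takes the lines through a fixed point of a plane of order $q$, and replaces each of them by a smaller configuration on $q$ points. By Remark \ref{basic}, this adds at least $(1-o(1))\sqrt q$ members to each cover. So the deficiency is at least of order $\tau^{3/2}$, even for the most favorable values of $\tau$. We know of no earlier construction of $\tau$-critical linear hypergraphs with a deficiency of smaller order. Our main result is the following.

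\begin{thm}\label{main}
\
\begin{enumerate}
\item For every $\varepsilon>0$, the inequality $f(\tau)\geq\tau^2-\tau^{5/4+\varepsilon}$ holds for all $\tau$ outside a set of density zero.
\item There is a constant $C$ such that $f(\tau)\geq\tau^2-C\tau^{5/4}$ for infinitely many $\tau$.
\end{enumerate}
\end{thm}

In Section 2 we build a critical configuration from any suitable complement of a Nikodym set (Theorem \ref{construction}). Like \cite{FGK}, we insert small configurations into the lines of a plane. The new feature is that we use about $q^{3/2}$ lines, with only about $\sqrt q$ points on each, while every relevant pencil contains just two of these lines. Most of the work goes into finding the transversal number exactly, which is needed for criticality.

In Section 3 we supply the required sets in planes of square order and of prime order, and we deduce Theorem \ref{main}. We claim no novelty for the ideas behind these sets. Their sources are given there.

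In the last section we prove that the exponent $5/4$ cannot be lowered for configurations of {\em pencil type} (Theorem \ref{upper}). This class contains both our configurations and those obtained from the affine plane construction just described. We have not proved such an upper bound for all linear hypergraphs. So the exact order of $\tau^2-f(\tau)$ remains open: for almost all $\tau$ it lies between $\tau-1$ and $\tau^{5/4+\varepsilon}$.

\section{Critical configurations from exposed sets}

Throughout this section $\Pi$ is a projective plane of order $q$, and $v=q^2+q+1$. All implied constants are absolute.

\begin{defn}
A set $\cP$ of points of $\Pi$ is {\em exposed} if every point $Q$ of $\Pi$ lies on a line containing no point of $\cP\setminus\{Q\}$. It is {\em scattered} if at most $\sqrt q$ lines contain more than $2\sqrt q$ of its points.
\end{defn}

Exposed sets are the complements of projective Nikodym sets. Both properties pass to subsets. We begin with two lemmas, the first of which is standard.

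\begin{lem}\label{variance}
For any set $S$ of points of $\Pi$,
$$\sum_{L}\left(|L\cap S|-\frac{(q+1)|S|}{v}\right)^2\leq q|S|,$$
where the sum is over all lines. The same holds with points and lines interchanged.
\end{lem}

\begin{proof}
Counting incidences gives $\sum_L|L\cap S|=(q+1)|S|$ and $\sum_L|L\cap S|^2=|S|^2+q|S|$. Expand the square and use $(q+1)^2\geq v$.
\end{proof}

\begin{lem}\label{graphs}
Let $c\in\{8,10\}$ and $m\geq3$. Let $N$ be an integer with
$$0\leq N-c\binom m2\leq(m-3)^2.$$
Then there is a disjoint union of $c$ complete graphs, each with at least three vertices, having $cm$ vertices and $N$ edges in total.
\end{lem}

\begin{proof}
By Lagrange's theorem, $N-c\binom m2=a_1^2+a_2^2+a_3^2+a_4^2$ with $0\leq a_i\leq m-3$. Take $K_{m+a_i}$ and $K_{m-a_i}$ for $1\leq i\leq4$, together with $c-8$ copies of $K_m$. The number of edges is $N$, because $\binom{m+a}2+\binom{m-a}2=2\binom m2+a^2$.
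\end{proof}

\begin{thm}\label{construction}
Let $q$ be sufficiently large, and let $M$ be an integer with $200\sqrt q\leq M\leq q^{3/5}$. Suppose that $\Pi$ has an exposed, scattered set with at least $q^2/M$ points. Then there is a critical configuration $X$ with
$$|X|\geq q^2-O(M^2)\qquad\text{and}\qquad q\leq\tau\leq q+O(\sqrt M).$$
\end{thm}

\begin{proof}
{\bf Step 1: subsets of the tangent lines.} Choose an exposed, scattered set $\cP_0$ with exactly $k=\lfloor q^2/M\rfloor-2q$ points. For each $P\in\cP_0$ fix a line $T_P$ with $T_P\cap\cP_0=\{P\}$. The sets $T_P\setminus\{P\}$ have $q$ points each, and any two of them share one point. By the Cauchy--Schwarz inequality, the union of any $j$ of them has at least
$$\frac{(jq)^2}{jq+j(j-1)}\geq\frac{jq^2}{q+k}\geq jM$$
points. So Hall's theorem gives pairwise disjoint sets $C_P\subseteq T_P\setminus\{P\}$ with $|C_P|=M$.

Let $R$ be the set of points lying in no $C_P$. Then $\cP_0\subseteq R$ and $|R|=v-kM=(2+o(1))qM$. The average number of points of $R$ on a line is therefore $\rho=(2+o(1))M$.

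\medskip

{\bf Step 2: a pencil that divides $R$ evenly.} Call a line $L$ {\em irregular} if $\big||L\cap R|-\rho\big|>M/10$. Call it {\em sparse} if $|L\cap\cP_0|\leq1$.

By Lemma \ref{variance} applied to $R$, at most $300q^2/M$ lines are irregular, and only $O(M)$ lines contain $q/2$ or more points of $R$. By the same lemma applied to $\cP_0$, the number of sparse lines is $O(q^3/k)=O(qM)$.

Choose a point $Z$ uniformly at random, and call the lines through $Z$ {\em columns}. A given line is a column with probability at most $1/q$. Consider the following conditions.
\begin{itemize}
\item[(a)] $Z\notin R$, and every column has fewer than $q/2$ points of $R$ and at most $2\sqrt q$ points of $\cP_0$.
\item[(b)] At most $1200q/M\leq M/20$ columns are irregular.
\item[(c)] At most $O(M)$ columns are sparse.
\item[(d)] The sum of $(|S\cap R|-\rho)^2$ over all columns $S$ is at most $4|R|$.
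\end{itemize}
Condition (a) excludes only $R$ and the points of $O(M)$ lines, so it holds with probability $1-o(1)$. By Markov's inequality, each of (b), (c) and (d) holds with probability at least $3/4$. We fix a point $Z$ satisfying all four.

\medskip

{\bf Step 3: the points.} Let $\cP$ consist of the points of $\cP_0$ that do not lie on a sparse column. By (c), we have $|\cP_0\setminus\cP|=O(M)$. Every column that is not sparse contains at least two points of $\cP$. In particular, $T_P$ is not a column when $P\in\cP$.

Discard the sets $C_P$ with $P\in\cP_0\setminus\cP$, and discard the points of $R$ on sparse columns. The discarded sets $C_P$ lie on $O(M)$ distinct lines, so their union meets any line in $O(M)$ points.

For each column $S$ that is not sparse, define $D_S\subseteq S$ as follows.
\begin{itemize}
\item If $S$ is not irregular, put $D_S=S\cap R$.
\item If $|S\cap R|>\rho+M/10$, let $D_S$ consist of $\lfloor\rho\rfloor$ points of $S\cap R$, including all of $S\cap\cP$. Discard the other points of $S\cap R$.
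\item If $|S\cap R|<\rho-M/10$, enlarge $S\cap R$ to a set $D_S$ of size $\lfloor\rho\rfloor$. Do this by moving points of $S$ out of the sets $C_P$ with $P\in\cP$.
\end{itemize}
These choices are possible by (a). Each $C_P$ loses at most one point to each irregular column. Keeping the name $C_P$ for what is left, we get from (b) that
\begin{equation}\label{sizes}
0.95M\leq|C_P|\leq M\qquad\text{and}\qquad1.85M\leq|D_S|\leq2.15M.
\end{equation}

Let $X$ be the union of the sets $C_P$, for $P\in\cP$, and the sets $D_S$. This union is disjoint, and it contains $\cP$.

The discarded points of $R$ lie on $O(M)$ columns. By (d) and the Cauchy--Schwarz inequality, their number is $O(M\rho+\sqrt{M|R|})=O(M^2)$. The discarded sets $C_P$ also account for $O(M^2)$ points. Hence
\begin{equation}\label{missing}
v-|X|=O(M^2)=O(q^{6/5}).
\end{equation}

To each line $L$ we attach a set $E_L\subseteq L\cap X$. It is $C_P$ if $L=T_P$ with $P\in\cP$. It is $D_L$ if $L$ is a column that is not sparse. In all other cases it is empty.

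A line that is not a column contains $O(M)$ discarded points. By (a), a column contains at most $q/2+O(M)$ of them. Therefore
\begin{equation}\label{rich}
|(L\cap X)\setminus E_L|\geq q/3\qquad\text{for every line }L.
\end{equation}

\medskip

{\bf Step 4: the members.} Let $m$ and $m'$ be the largest integers with $8\binom m2\leq0.95M$ and $10\binom{m'}2\leq1.85M$. The two ranges of $N$ in Lemma \ref{graphs} then reach $(1.1875-o(1))M$ and $(2.22-o(1))M$. By \eqref{sizes}, we can make the following identifications.
\begin{itemize}
\item Each $C_P$ is the edge set of a graph on $8m$ vertices with $8$ components.
\item Each $D_S$ is the edge set of a graph on $10m'$ vertices with $10$ components.
\end{itemize}
All components are complete graphs on at least three vertices. In each $D_S$ we arrange that some two points of $\cP$ lie in different components. A {\em star} is the set of all edges at a vertex of one of these graphs.

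Every member will be {\em carried} by a line that contains it.
\begin{itemize}
\item A line $L$ that meets $\cP$ carries the {\em long member} $L^*=(L\cap X)\setminus E_L$. If $E_L\neq\emptyset$, it also carries the stars of $E_L$.
\item A line $L$ that misses $\cP$ carries all the two-element subsets of $L\cap X$.
\end{itemize}
Any two members share at most one point, so this is a configuration.

Let $P\in\cP$, and let $S$ be its column. The only lines $L$ through $P$ with $E_L\neq\emptyset$ are $T_P$ and $S$, and $P\in T_P^*$. So the $q+1$ long members on the lines through $P$ cover exactly the points of $X$ outside
$$W_P=C_P\cup(D_S\setminus\{P\}).$$

Moreover, any $z\in C_P$ and $y\in D_S\setminus\{P\}$ lie in a common member. Indeed, the line $L$ joining them is neither $T_P$ nor $S$, so neither point belongs to $E_L$.

Put $e=8m+10m'-28$, so that $e=O(\sqrt M)=O(q^{3/10})$. The next two claims show that the configuration is critical with $\tau=q+2+e$.

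\medskip

\noindent{\bf Claim 1.} For every $x\in X$, the set $X\setminus\{x\}$ is covered by $q+1+e$ members.

\smallskip

It is enough to find $P\in\cP$ such that $e$ members cover $W_P\setminus\{x\}$.

Suppose first that $x\in D_S$. Choose $P\in\cP\cap S$ in a component of $D_S$ that does not contain $x$. Choose edges $y_1,\ldots,y_8$, one in each of the other eight components of $D_S$. Choose also edges $z_1,\ldots,z_8$, one in each component of $C_P$.

In the two graphs, take the stars at all vertices except the $36$ ends of the edges $x,P,y_i,z_i$. These stars cover all other edges. Add, for each $i$, a member containing $y_i$ and $z_i$. We have used $8m+10m'-36+8=e$ members.

Now suppose that $x\in C_P$, and let $S$ be the column of $P$. Complete $x$ to a triangle $x,z_1,z_2$. Choose edges $z_3,\ldots,z_9$, one in each of the other seven components of $C_P$. Choose edges $y_1,\ldots,y_9$, one in each component of $D_S$ that does not contain $P$.

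The edges $x,P,y_i,z_i$ have $3+14+20=37$ ends. Take the stars at all other vertices, and add a member containing $y_i$ and $z_i$ for each $i$. We have used $8m+10m'-37+9=e$ members. This proves Claim 1.

\medskip

\noindent{\bf Claim 2.} The set $X$ is not covered by $q+1+e$ members.

\smallskip

Suppose it is, and let $\cL$ be the set of lines carrying the members of such a cover. Then $q/2\leq|\cL|\leq q+1+e$. Let $d(Q)$ be the number of lines of $\cL$ through a point $Q$. Using \eqref{missing}, we have
$$\sum_Qd(Q)(d(Q)-1)=|\cL|(|\cL|-1)$$
and
$$\sum_{d(Q)\geq1}(d(Q)-1)\leq(q+1)|\cL|-|X|=O(q^{13/10}).$$
So some point $P$ has $d(P)=\Omega(q^{7/10})$.

Let $a=q+1-d(P)$ be the number of lines through $P$ that are not in $\cL$. At most $a+e$ lines of $\cL$ miss $P$. So each of these $a$ lines contains at most $a+e$ points of $X\setminus\{P\}$. It therefore contains at least $q-a-e=d(P)-1-e$ points outside $X\cup\{P\}$. By \eqref{missing}, this forces $a=O(q^{1/2})$. But then $a+e+1<q/3$, and \eqref{rich} gives $a=0$.

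Thus every line through $P$ carries a member of the cover. It follows that each such line carries at most $e+1$ of them, and that at most $e$ of them are carried by lines missing $P$.

Suppose that a line $L$ through $P$ carries no long member of the cover. Then at most $2(e+1)+e+1$ points of $(L\cap X)\setminus E_L$ are covered, against \eqref{rich}. So every line through $P$ meets $\cP$, and its long member is in the cover. Since $\cP$ is exposed, we conclude that $P\in\cP$.

The remaining members, of which there are at most $e$, must cover $W_P$. Let $j$ of them be carried by lines missing $P$. Each of these contains at most one point of $C_P$ and at most one point of $D_S$, where $S$ is the column of $P$. The others are stars of $C_P$ or of $D_S$.

Let $\alpha_1,\ldots,\alpha_8$ count the vertices whose stars are not used in the components of $C_P$. Define $\beta_1,\ldots,\beta_{10}$ in the same way for $D_S$. Every edge between two such vertices, except the edge $P$, must lie in one of the $j$ members. Hence
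$$\sum_{i=1}^8\binom{\alpha_i}2\leq j\qquad\text{and}\qquad\sum_{i=1}^{10}\binom{\beta_i}2\leq j+1.$$
Since $\binom t2\geq2t-3$ for every integer $t$, we get $2(\sum\alpha_i+\sum\beta_i)\leq2j+55$. So $\sum\alpha_i+\sum\beta_i\leq j+27$. The number of remaining members is then
$$8m+10m'-\sum\alpha_i-\sum\beta_i+j\geq8m+10m'-27=e+1.$$
This contradiction proves Claim 2, and with it the theorem.
\end{proof}

\section{Planes of square order and of prime order}

We now need large exposed sets. In planes of square order they come from the Hermitian curve, a well-known source of small Nikodym sets (see \cite{BB} and \cite{HPVZ}).

\begin{prop}\label{square}
Let $s$ be a sufficiently large prime power. Then $\mathrm{PG}(2,s^2)$ has an exposed, scattered set with at least $s^3/3$ points.
\end{prop}

\begin{proof}
We use the classical properties of the Hermitian curve $U$. It has $s^3+1$ points, and every line meets it in $1$ or $s+1$ points. Each point of $U$ lies on one tangent. Each other point lies on $s+1$ tangents.

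Put each point of $U$ in $\cP$ independently with probability $1/2$. With probability $1-o(1)$ we have $|\cP|\geq s^3/3$. The probability that some $Q\notin U$ has all of its $s+1$ points of tangency in $\cP$ is $O(s^42^{-s})$. If there is no such $Q$, then $\cP$ is exposed. It is scattered because $s+1\leq2s$.
\end{proof}

For prime planes, Hunter, Pohoata, Verstra\"ete and Zhang \cite{HPVZ} obtained large point-line matchings and small Nikodym sets by reducing configurations of integer points modulo $p$. The idea of using elements of trace zero in a totally real number field for such matchings is due to Pohoata \cite{Po}. We combine it with Behrend's device of restricting to a sphere \cite{Be}, and give a full proof of the form we need.

\begin{prop}\label{prime}
Fix $r=2^t\geq4$. There is $c>0$ such that, for every sufficiently large prime $p$, the plane $\mathrm{PG}(2,p)$ has an exposed, scattered set with at least $cp^{3/2-2/r}$ points.
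\end{prop}

\begin{proof}
All constants in this proof depend only on $r$. The first $t+1$ primes generate a subgroup of rank $t+1$ in $\mathbb Q^*/\mathbb Q^{*2}$. On this subgroup, the Legendre symbol modulo $p$ has a kernel of rank at least $t$. So there are bounded positive integers $d_1,\ldots,d_t$, independent modulo squares, that are squares modulo $p$.

The ring $\Lambda=\mathbb Z[\sqrt{d_1},\ldots,\sqrt{d_t}]$ is free of rank $r$, with basis $\prod_{i\in I}\sqrt{d_i}$ for $I\subseteq\{1,\ldots,t\}$. It has a homomorphism $\pi$ onto $\mathbb F_p$. If $0\neq z\in\ker\pi$, then the index of $z\Lambda$ in $\Lambda$ is divisible by $p$. So the norm of $z$ has absolute value at least $p$.

Let $\kappa(z)$ be the coefficient of $1$ in $z$. The bilinear form $\kappa(xx')$ is positive definite and takes integer values. Write $B(H)$ for the set of elements of $\Lambda$ whose coefficients have absolute value at most $H$.

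Let $N=\lfloor c_0p^{1/(2r)}\rfloor$, with $c_0>0$ small. On $B(N)$ the function $\kappa(x^2)$ takes $O(N^2)$ values. So it is constant on some $A\subseteq B(N)$ with $|A|=\Omega(N^{r-2})$. Put
$$A'=\{y\in B(N^2):\kappa(y)=0\},$$
so that $|A'|\geq N^{2r-2}$.

Let $x,x'\in A$ and $y,y'\in A'$. The elements
$$x'-x,\qquad y'-y,\qquad y'-y-x(x'-x)$$
have norm $O(N^{2r})$. For small $c_0$, such an element therefore lies in $\ker\pi$ only if it is zero. In particular, the set
$$\cP=\pi(A)\times\pi(A')\subseteq\mathbb F_p^2\subseteq\mathrm{PG}(2,p)$$
has $\Omega(N^{3r-4})=\Omega(p^{3/2-2/r})$ points.

We check that $\cP$ is exposed. Suppose that the line of slope $\pi(x)$ through $(\pi(x),\pi(y))$ contains $(\pi(x'),\pi(y'))$. Then $y'-y=x(x'-x)$. Applying $\kappa$ gives $\kappa(xx')=\kappa(x^2)=\kappa(x'^2)$, so $\kappa((x-x')^2)=0$. Hence $x=x'$ and $y=y'$.

An affine point outside $\cP$ lies on a horizontal or a vertical line that misses $\cP$. The line at infinity misses $\cP$ as well. So $\cP$ is exposed.

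Finally, $|A|\leq(2N+1)^r\leq\sqrt p$ for small $c_0$. Only $|A|$ vertical lines meet $\cP$, and every other line meets it in at most $|A|$ points. So $\cP$ is scattered.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) We may assume that $\varepsilon<1/10$. Put $\theta=1/4+\varepsilon/2$, and choose a power of two $r\geq32$ with $3/r<\varepsilon$. Let $p$ be a large prime. By Proposition \ref{prime}, Theorem \ref{construction} applies with $q=p$ and $M=\lceil p^{1/2+3/r}\rceil$. Since $f$ is increasing, we obtain
\begin{equation}\label{primebound}
f(\tau)\geq p^2-O(p^{6/5})\qquad\text{whenever }\tau\geq p+p^\theta.
\end{equation}

For all $n$ outside a set of density zero, the interval $[n,n+n^{1/4}]$ contains a prime. In fact Harman \cite{Ha} proved this with any exponent greater than $1/10$. Take $n=\tau-\lceil2\tau^\theta\rceil$. For large $\tau$, each $n$ arises from at most two values of $\tau$. So for all $\tau$ outside a set of density zero there is a prime $p$ with
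$$\tau-3\tau^\theta\leq p\leq\tau-\tau^\theta.$$
Now \eqref{primebound} gives $f(\tau)\geq\tau^2-O(\tau^{1+\theta})$. This is at least $\tau^2-\tau^{5/4+\varepsilon}$ once $\tau$ is large.

(2) Let $q=s^2$, with $s$ a large prime power. By Proposition \ref{square}, Theorem \ref{construction} applies with $M=200s$. It gives $\tau=q+O(q^{1/4})$ and $|X|\geq q^2-O(q)\geq\tau^2-O(\tau^{5/4})$.
\end{proof}

\begin{rem}
The exceptional set in Theorem \ref{main}(1) comes only from gaps between primes. If consecutive primes near $x$ always differ by $O(x^{1/4})$, as is expected, then \eqref{primebound} gives the inequality for all sufficiently large $\tau$.
\end{rem}

\begin{rem}
Consider systems of pairs of sets $(A_i,B_i)$, all of size at most $n$, such that $A_i\cap B_j=\emptyset$ exactly when $i=j$, and such that the $A_i$ form a linear hypergraph. It is shown in \cite{FGK} that the largest such system has $(1-o(1))n^2$ pairs. Both bounds of Theorem \ref{main} hold for this problem too, with $n$ in place of $\tau$.

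To see this, remove from our configuration the members carried by lines missing $\cP$, and add all singletons. Each point then lies in at most $q+3$ members. In Claim 1, cover the points $y_i$ and $z_i$ by singletons. The resulting covers miss $x$ and have at most $\tau+8$ members.
\end{rem}

\section{Configurations of pencil type}

Fix a positive integer $h$. We say that a configuration $X$ with covering number $\tau$ is of {\em pencil type} if $X$ is a set of points in a projective plane of order $q\leq\tau$, and the following holds. For each $x\in X$ there are a point $P_x$ of the plane and a family $B_x$ of at most $\tau-1$ members such that:
\begin{itemize}
\item every member of $B_x$ is contained in a line through $P_x$;
\item the set $U_x$ of points of $X$ not covered by $B_x$ contains $x$ and has at most $h$ elements.
\end{itemize}
By the proof of Claim 1, the configurations of Theorem \ref{construction} are of pencil type with $h=19$. The plane in the next theorem need not be Desarguesian.

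\begin{thm}\label{upper}
For every $h$ there is $c>0$ such that every configuration of pencil type with $\tau$ sufficiently large satisfies $|X|\leq\tau^2-c\tau^{5/4}$.
\end{thm}

\begin{proof}
Implied constants depend only on $h$. Let $\mu$ be the least positive integer with $|X|\geq\tau^2-\mu\tau$. We must show that $\mu=\Omega(\tau^{1/4})$, so we may assume that $\mu\leq\tau^{1/4}$. Since $(\tau-\mu)^2\leq|X|<(q+1)^2$, we have $q\geq\tau-\mu$. Since $q\leq\tau$, only $O(\mu\tau)$ points of the plane lie outside $X$.

Assign each member of $B_x$ to a line through $P_x$ that contains it. At least
$$\frac{|X|-h-1}{q}\geq\tau-\mu-1$$
lines through $P_x$ contain a point of $X\setminus(U_x\cup\{P_x\})$, and each of them receives a member. Consequently, any $t$ lines through $P_x$ receive at most $t+\mu$ members in total. Also, at most $\mu$ lines receive more than one.

For each $x$ choose a line $L_x$ containing $x$ and $P_x$. Put
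$$\cQ=\{P_x:x\in X\}\qquad\text{and}\qquad\cL=\{L_x:x\in X\}.$$

\medskip

\noindent{\bf Claim.} Every point of $\cQ$ lies on $O(\mu)$ lines of $\cL$.

\smallskip

Fix $P_y\in\cQ$. Call a line {\em poor} if it has at most $\mu+2h+3$ points in $X$. A poor line through $P_y$ has at least $q/2$ points outside $X\cup\{P_y\}$, so there are $O(\mu)$ such lines. At most $\mu$ lines receive two or more members of $B_y$. At most $h+1$ lines have the form $L_x$ with $x\in U_y\cup\{P_y\}$.

Suppose that a line $L=L_x$ through $P_y$ is of none of these three kinds. Then it receives exactly one member $K$ of $B_y$. This member contains $(L\cap X)\setminus(U_y\cup\{P_y\})$, and in particular it contains $x$. So $K\notin B_x$.

The points of $K\setminus(U_x\cup\{P_x\})$ are therefore covered by distinct members of $B_x$, all assigned to $L$. Hence $|K|\leq(\mu+1)+(h+1)$. It follows that $L$ is poor. This contradiction proves the Claim.

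\medskip

Now let $Y$ be a fiber of the map $x\mapsto L_x$ or of the map $x\mapsto P_x$. In both cases, for each $x\in Y$ the set $Y$ lies on $O(\mu)$ lines through $P_x$. In the first case one line is enough, and in the second case this follows from the Claim.

Take the members of $B_x$ assigned to these lines, and add at most $h$ singletons. They cover $Y\setminus\{x\}$ and miss $x$. Adding singletons as members keeps the system a configuration, so Remark \ref{basic} gives $|Y|=O(\mu^2)$. Therefore
\begin{equation}\label{many}
|\cQ|=\Omega(q^2/\mu^2)\qquad\text{and}\qquad|\cL|=\Omega(q^2/\mu^2).
\end{equation}

Let $\delta$ be the average number of lines of $\cL$ through a point of the plane. Then $\delta\geq|\cL|/(q+1)=\Omega(q/\mu^2)$. Since $\mu\leq\tau^{1/4}$, the Claim shows that every point of $\cQ$ lies on at most $\delta/2$ lines of $\cL$ when $\tau$ is large. By the dual form of Lemma \ref{variance}, we get $|\cQ|\delta^2/4\leq q|\cL|$. Thus
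$$|\cQ|\,|\cL|\leq4q(q+1)^2.$$
Together with \eqref{many}, this gives $\mu^4=\Omega(q)$, as required.
\end{proof}

We end with the question that Theorem \ref{upper} leaves open. Is there a constant $c>0$ such that $f(\tau)\leq\tau^2-c\tau^{5/4}$ for all sufficiently large $\tau$?

\end{document}
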